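\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cI}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cmin}{C_{\min}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A reverse entropy inequality and unbounded quantum gaps\\ for the Lov\'asz theta number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an entropic form of reverse hypercontractivity for matrix-valued functions on the Boolean cube, with a constant that depends on neither the dimension of the cube nor the size of the matrices. Duan and Winter asked whether the minimum Holevo capacity of a graph can exceed the logarithm of its Lov\'asz number. Our inequality shows that this capacity is not bounded by any function of the Lov\'asz number: it is unbounded on graphs whose Lov\'asz and Szegedy numbers are at most $2+\varepsilon$. It follows that the R\'enyi theta number of order $\alpha$ is bounded by a function of the Lov\'asz number exactly when $\alpha<1$. We also construct $N$-vertex graphs whose entanglement-assisted chromatic number is $\exp(\Omega(\sqrt{\log N}))$, although the Szegedy lower bound for it is at most $2+\varepsilon$.
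\end{abstract}

\section{A reverse entropy inequality}\label{sec:reverse}

Reverse hypercontractivity says that a dense subset of the cube contains many correlated pairs of points, even when the correlation is negative. We prove a version in which every point carries a quantum state, and small Holevo information takes the place of large density. Such states must overlap substantially on negatively correlated pairs. On suitable graphs this prevents them from being orthogonal along the edges, and the theta number does not detect the obstruction.

All graphs are finite and simple, all Hilbert spaces are finite-dimensional, and logarithms are natural. A \emph{state} is a positive semidefinite complex matrix of trace one. We use $\preceq$ for the positive semidefinite order, and put
\[
 S(A)=-\tr A\log A,\qquad D(A\|B)=\tr A(\log A-\log B).
\]
An expectation over a finite set is uniform unless stated otherwise. Given states $\rho_x$, we always write $P_x$ for the orthogonal projection onto the range of $\rho_x$.

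\subsection{Relative entropy and noise}

The entropy $S$ is concave, and the logarithm is operator concave and operator monotone \cite{Bhatia}. We also need the following two properties of relative entropy.

\begin{theorem}[\cite{Lindblad74,Lindblad75}]\label{thm:lindblad}
The function $D$ is jointly convex on pairs of positive definite matrices. On pairs of states, it does not increase when the same quantum channel, for instance a measurement or a partial trace, is applied to both arguments.
\end{theorem}

Let $Q_n=\{-1,1\}^n$. For $a\in[-1,1]$ and a matrix-valued function $f$ on $Q_n$, define $T_af(x)=\E f(y)$, where $y$ is obtained from $x$ by flipping each coordinate independently with probability $(1-a)/2$. The kernel of $T_a$ is symmetric, and $T_aT_b=T_{ab}$. The \emph{Holevo information} of a family of states $\rho=(\rho_x)_{x\in Q_n}$ is
\[
 \cI(\rho)=S(\E_x\rho_x)-\E_xS(\rho_x).
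\]
For every state $\sigma$,
\begin{equation}\label{eq:radius}
 \cI(\rho)\leq\cI(\rho)+D(\E_x\rho_x\|\sigma)=\E_xD(\rho_x\|\sigma),
\end{equation}
and the same holds for a nonuniform distribution of $x$.

For scalar functions, reverse hypercontractivity is due to Borell \cite{Borell}, and its consequence for subsets of the cube to Mossel, O'Donnell, Regev, Steif, and Sudakov \cite{MORSS}. Quantum versions in which the noise acts on the quantum system appear in \cite{CKMT,BDR}. In our setting the noise acts only on the classical label $x$, and the quantum system is untouched and arbitrarily large. This is the setting of the forward inequality of Ben-Aroya, Regev, and de Wolf \cite{BRW}.

\subsection{The inequality for matrix-valued functions}

For functions $f,g$ on $Q_n$ with positive definite values of the same size, set
\[
 L(f,g)=-\E_x\tr f(x)\log g(x),\qquad H(f)=L(f,f).
\]
The next lemma bounds the cost of applying different noise operators to $f$ and $g$. Their parameters may have opposite signs.

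\begin{lemma}\label{lem:two}
Let $m\geq2$ be an integer, and let $|a|,|b|\leq1-1/m$. For all $f$ and $g$ as above,
\begin{equation}\label{eq:two}
 L(T_af,T_bg)-L(f,g)\leq4m^2\bigl(H(T_af)-H(f)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $n=1$, and write $f(x)=A+xX$ and $g(x)=B+xY$. For $s,t\in[-1,1]$, put
\[
 h(s)=-H(T_sf),\quad
 u(t)=-\E_x\tr A\log(B+xtY),\quad
 v(t)=\E_x\,x\tr X\log(B+xtY).
\]
Then $L(T_sf,T_tg)=u(t)-sv(t)$. By Theorem~\ref{thm:lindblad}, the function
\[
 \Phi(s,t)=\E_xD(A+xsX\,\|\,B+xtY)=h(s)+u(t)-sv(t)
\]
is convex on $[-1,1]^2$. The functions $h$ and $u$ are even and convex, so they are nondecreasing on $[0,1]$. The function $v$ is odd. Let $\eta=h(1)-h(0)\geq0$.

The point $(0,(t+t')/2)$ is the midpoint of $(1,t)$ and $(-1,t')$, and also of $(-1,t)$ and $(1,t')$. The two resulting inequalities for $\Phi$ give
\begin{equation}\label{eq:midpoint}
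 |v(t)-v(t')|\leq u(t)+u(t')-2u\Bigl(\frac{t+t'}2\Bigr)+2\eta.
\end{equation}
Fix $t\in[0,1]$, and let $\Delta_j=u\bigl(\frac{jt}{2m}\bigr)-u\bigl(\frac{(j-1)t}{2m}\bigr)$. We have $0\leq\Delta_1\leq\dots\leq\Delta_{2m}$. Apply \eqref{eq:midpoint} to consecutive points among $0,t/m,2t/m,\ldots,t$ and add. With $c=1-\frac1{2m}$, this yields
\begin{equation}\label{eq:v}
 |v(t)|\leq\sum_{i=1}^m(\Delta_{2i}-\Delta_{2i-1})+2m\eta
 \leq\Delta_{2m}+2m\eta
 =u(t)-u(ct)+2m\eta.
\end{equation}

We use \eqref{eq:v} twice. At $t=1$ it gives
\[
 L(f,g)=u(1)-v(1)\geq u(c)-2m\eta.
\]
At $t=|b|$ we have $(2-c)t\leq(1+\frac1{2m})(1-\frac1m)\leq c$. Convexity and monotonicity of $u$ therefore give
\begin{align*}
 L(T_af,T_bg)\leq u(t)+|v(t)|
 &\leq2u(t)-u(ct)+2m\eta\\
 &\leq u((2-c)t)+2m\eta\leq u(c)+2m\eta.
\end{align*}
Hence the left side of \eqref{eq:two} is at most $4m\eta$. By convexity of $h$,
\[
 H(T_af)-H(f)=h(1)-h(|a|)\geq(1-|a|)\eta\geq\eta/m.
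\]
This proves the case $n=1$.

For general $n$, use this case with all coordinates but one fixed, and average over the fixed coordinates. It shows that $L(f,g)-4m^2H(f)$ does not increase when noise with parameters $a$ and $b$ is applied to one coordinate of $f$ and $g$, respectively. Treating the coordinates one after another proves \eqref{eq:two}.
\end{proof}

\begin{theorem}\label{thm:reverse}
Let $m\geq2$ be an integer, and let $|\lambda|\leq(1-1/m)^2$. Every family of states $\rho=(\rho_x)_{x\in Q_n}$ satisfies
\begin{equation}\label{eq:reverse}
 \E_xD\bigl(\rho_x\,\|\,T_\lambda\rho(x)\bigr)\leq4m^2\,\cI(\rho).
\end{equation}
In particular, if $x$ is uniform and $y$ is obtained by flipping each coordinate of $x$ independently with probability $1-1/m$, then
\begin{equation}\label{eq:overlap}
 \E\tr P_x\rho_y\geq\exp\bigl(-4m^2\,\cI(\rho)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
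Restrict all matrices to the range of $\sigma=\E_x\rho_x$. Every entry of the kernel of $T_\lambda$ is positive, so each $T_\lambda\rho(x)$ is now positive definite. Replacing $\rho_x$ by $(1-\varepsilon)\rho_x+\varepsilon\sigma$ and using continuity, we may assume in proving \eqref{eq:reverse} that each $\rho_x$ is positive definite.

Let $a=1-1/m$ and $b=\lambda/a$. Operator concavity gives $T_a(\log T_b\rho)\preceq\log T_\lambda\rho$ pointwise. By the symmetry of $T_a$ and Lemma~\ref{lem:two},
\[
 L(\rho,T_\lambda\rho)\leq L(T_a\rho,T_b\rho)
 \leq H(\rho)+4m^2\bigl(H(T_a\rho)-H(\rho)\bigr).
\]
Concavity of $S$ gives $H(T_a\rho)\leq S(\sigma)$, so the last difference is at most $\cI(\rho)$. Subtracting $H(\rho)$ proves \eqref{eq:reverse}.

For \eqref{eq:overlap}, take $\lambda=-(1-2/m)$. Theorem~\ref{thm:lindblad}, applied to the measurement $(P_x,I-P_x)$, gives $D(\rho_x\|\tau)\geq-\log\tr P_x\tau$ for every state $\tau$. Put $\tau=T_\lambda\rho(x)$, average over $x$, and use Jensen's inequality.
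\end{proof}

\subsection{Applications and organization}

Inequality \eqref{eq:overlap} turns an upper bound on the overlap of noisy pairs into a lower bound on Holevo information. To keep the theta number small, our graphs will require orthogonality at one inner product only, and a noisy pair is rarely an edge. Each application therefore needs a way to pass from edges to noisy pairs. In Section~\ref{sec:holevo} we do this with the chain rule for mutual information. We obtain an unbounded gap between the theta number and the minimum Holevo capacity, and locate the R\'enyi order at which such a gap first appears. In Section~\ref{sec:coloring} we attach labels from a large alphabet to the coordinates. This gives a much larger gap, relative to the number of vertices, for the entanglement-assisted chromatic number.

\section{The minimum Holevo capacity of a graph}\label{sec:holevo}

We first recall the parameter of Duan and Winter \cite{DW} and its relation to the theta number. We then determine it, up to a constant factor, on a family of Frankl--R\"odl graphs with bounded theta number. The consequence for R\'enyi divergences closes the section.

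\subsection{Representations and theta numbers}

A \emph{representation} of $G=(V,E)$ is a family of states $(\rho_x)_{x\in V}$ with $\rho_x\rho_y=0$ for all $xy\in E$. Equivalently, it is a classical--quantum channel whose confusability graph is contained in the complement $\overline G$. Duan and Winter define
\[
 \Cmin(\overline G)=\inf_\rho\,\max_p\Bigl\{S\Bigl(\sum_xp_x\rho_x\Bigr)-\sum_xp_xS(\rho_x)\Bigr\},
\]
where $\rho$ ranges over the representations of $G$ in all dimensions, and $p$ over the probability distributions on $V$.

The theta number of Lov\'asz \cite{Lovasz} can be written as
\begin{equation}\label{eq:theta}
 \vartheta(\overline G)=\min\{t: Z\succeq0,\ Z_{xx}=t-1\ (x\in V),\ Z_{xy}=-1\ (xy\in E)\},
\end{equation}
with $Z$ real. Adding the constraints $Z_{xy}\geq-1$ for all $x,y$ defines Szegedy's number $\vartheta^+(\overline G)\geq\vartheta(\overline G)$; see \cite{Szegedy,CMRSSW}.

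Duan and Winter proved that $\log\vartheta(\overline G)$ is the least zero-error capacity of a representation of $G$ when quantum no-signalling assistance is allowed. They noted that
\begin{equation}\label{eq:dw}
 \log\vartheta(\overline G)\leq\Cmin(\overline G),
\end{equation}
and asked whether the inequality can be strict. Mghirbi and Douglas \cite{MD} recently revisited these quantities, and used R\'enyi divergences to obtain a continuum of points in the entanglement-assisted asymptotic spectrum of graphs. In view of their work, we claim no novelty for strictness alone. Both sides of \eqref{eq:dw} are additive under strong products, so the powers of one strict example separate them only by a constant factor. Our concern is whether the left side controls the right side at all. To our knowledge this was open, and we show that it does not.

All of our upper bounds on theta numbers come from the following observation.

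\begin{lemma}\label{lem:szegedy}
For every $\varepsilon>0$ there is $\lambda_0\in(0,1)$ with the following property. If $\lambda_0\leq\lambda\leq1$ and there are real unit vectors $(v_x)_{x\in V}$ with $\ip{v_x}{v_y}=-\lambda$ for all $xy\in E$, then $\vartheta^+(\overline G)\leq2+\varepsilon$.
\end{lemma}

\begin{proof}
For a positive integer $r$, let $p_r(t)=(2rt+t^{2r})/(2r-1)$. Its minimum on $\R$ is $p_r(-1)=-1$. Its coefficients are nonnegative, so the matrix $Z_{xy}=p_r(\ip{v_x}{v_y}/\lambda)$ is positive semidefinite by the Schur product theorem. Thus $\vartheta^+(\overline G)\leq1+p_r(1/\lambda)$. Choose $r$ with $p_r(1)<1+\varepsilon$, and then $\lambda_0$ close enough to one.
\end{proof}

\subsection{Changing the Hamming distance}

For states $(\rho_x)_{x\in Q_n}$, let $w(j)$ be the average of $\tr P_y\rho_x$ over the ordered pairs $(x,y)$ at Hamming distance $j$. When the Holevo information is small, orthogonality at one distance forces small overlap at nearby distances of the same parity.

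\begin{lemma}\label{lem:distance}
Let $k\geq1$, $s\geq0$, and $j$ be integers with $k\leq j$ and $j+2s\leq n-k$. If one of $w(j)$ and $w(j+2s)$ is zero, then the other is at most $3s\,\cI(\rho)/k$.
\end{lemma}

\begin{proof}
Choose $k+s$ disjoint ordered pairs of coordinates and a set $R$ of $j-k$ further coordinates. This is possible because $2(k+s)+j-k\leq n$. Let $X$ be uniform on $Q_n$, and let $\mathsf B$ be a quantum system prepared in the state $\rho_X$. Write $W_i$ for the first entry of $X$ in pair $i$. Let $\Pi$ record the product of the two entries in each pair, together with all unpaired entries. Then $X\mapsto(\Pi,W)$ is a bijection, and $W_1,\ldots,W_{k+s}$ are independent uniform signs, independent of $\Pi$.

For $J\subseteq\{1,\ldots,k+s\}$, put
\[
 \rho^J=\E[\rho_X\mid\Pi,W_J],\qquad
 \phi(J)=\E D(\rho^J\|\rho^\varnothing)=I(W_J;\mathsf B\mid\Pi),
\]
where $I(\,\cdot\,;\,\cdot\,)$ denotes quantum mutual information. For $i\notin J$, the chain rule and independence give
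\[
 \phi(J\cup\{i\})-\phi(J)=I(W_i;\mathsf B,\Pi,W_J).
\]
By Theorem~\ref{thm:lindblad}, this increment does not decrease when $J$ is enlarged. As in Han's inequality \cite{Han}, the average of $\phi(J)$ over sets of a given size is therefore a convex function of that size. It vanishes at size zero, and at size $k+s$ it equals $I(W;\mathsf B\mid\Pi)\leq I(X;\mathsf B)=\cI(\rho)$. Consequently,
\begin{equation}\label{eq:han}
 \E_{|J|=s}\,\phi(J)\leq\frac{s}{k+s}\,\cI(\rho)\leq\gamma,
 \qquad\text{where }\gamma=\frac{s\,\cI(\rho)}k.
\end{equation}

Fix $J$ with $|J|=s$. Obtain $Y$ from $X$ by flipping the coordinates in $R$ and, independently in each of the $k$ pairs outside $J$, one uniformly chosen coordinate. Obtain $Y'$ from $Y$ by flipping both coordinates of every pair in $J$. The distances from $X$ to $Y$ and $Y'$ are $j$ and $j+2s$.

Let $U$ list the first entries of $Y$ in the pairs outside $J$. Then $U$ is uniform and independent of $X$, and there is a function $\Psi$ such that
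\[
 Y=\Psi(\Pi,W_J,U),\qquad Y'=\Psi(\Pi,-W_J,U).
\]
Define $M_\pm=\E_UP_{\Psi(\Pi,\pm W_J,U)}$. These matrices depend only on $(\Pi,W_J)$ and satisfy $0\preceq M_\pm\preceq I$. Moreover,
\begin{equation}\label{eq:three}
\begin{gathered}
 \E\tr M_+\rho^J=\E\tr P_Y\rho_X,\qquad
 \E\tr M_-\rho^J=\E\tr P_{Y'}\rho_X,\\
 \E\tr M_+\rho^\varnothing=\E\tr M_-\rho^\varnothing.
\end{gathered}
\end{equation}
The last equality holds because $W_J$ and $-W_J$ have the same distribution given $\Pi$.

Now choose the pairs, the set $R$, and the set $J$ uniformly at random. The first two quantities in \eqref{eq:three} average to $w(j)$ and $w(j+2s)$. Call the average of the third $\bar w$. Let $\delta(p\|q)$ be the relative entropy of Bernoulli distributions with means $p$ and $q$. Apply Theorem~\ref{thm:lindblad} to the measurements $(M_\pm,I-M_\pm)$, and average using the joint convexity of $\delta$. By \eqref{eq:han},
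\[
 \delta(w(j)\|\bar w)\leq\gamma,\qquad \delta(w(j+2s)\|\bar w)\leq\gamma.
\]
One of the two first arguments is zero, so $\bar w\leq-\log(1-\bar w)\leq\gamma$. If $p$ is the other, the variational formula for relative entropy gives
\[
 p\leq\delta(p\|\bar w)+\log\bigl(1+(e-1)\bar w\bigr)\leq e\gamma\leq3\gamma.
 \qedhere
\]
\end{proof}

\subsection{An unbounded gap}

Let $m\geq4$ be an integer, let $n\geq4m$ be a multiple of $2m$, and put $d=n-n/m$. Note that $d$ is even. Let $F_{n,m}$ be the graph on $Q_n$ in which two points are adjacent when their distance is $d-1$ or $d$.

For $x\in Q_n$, let $\hat x=(x,x_1\cdots x_n)\in Q_{n+1}$. Two points $x,y$ are adjacent exactly when $\hat x$ and $\hat y$ have distance $d$. Thus $F_{n,m}$ is the even half of a Frankl--R\"odl graph \cite{FR}. Graphs of this kind are the classical examples separating vector colorings from ordinary colorings \cite{KMS}. Benabbas, Hatami, and Magen \cite{BHM} bounded their independence number by combining reverse hypercontractivity with a comparison between noise and a fixed distance; see also \cite{KOTZ}. We follow that outline, with Theorem~\ref{thm:reverse} and Lemma~\ref{lem:distance} replacing its two scalar ingredients.

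\begin{theorem}\label{thm:holevo}
For $m$ and $n$ as above,
\[
 \frac{1}{9m^2}\log\frac n{4m}\leq\Cmin(\overline{F_{n,m}})\leq\log(n+2).
\]
For every $\varepsilon>0$, if $m$ is sufficiently large, then $\vartheta^+(\overline{F_{n,m}})\leq2+\varepsilon$ for all such $n$.
\end{theorem}

\begin{proof}
On every edge, the unit vectors $v_x=\hat x/\sqrt{n+1}$ have inner product $-\lambda$, where
\[
 \lambda=\frac{2d}{n+1}-1=1-\frac{2n/m+2}{n+1}\geq1-\frac3m.
\]
Lemma~\ref{lem:szegedy} gives the last assertion. The vectors $(v_x,\sqrt\lambda)$ are orthogonal on edges. After normalization they give a representation in dimension $n+2$, which proves the upper bound.

For the lower bound, let $\rho$ be any representation and write $\cI=\cI(\rho)$. Then $w(d-1)=w(d)=0$. Put $k=n/(2m)$, so that $d=n-2k$. We claim that
\begin{equation}\label{eq:w}
 w(j)\leq(1+3\cI)\frac{|j-d|}k\qquad(0\leq j\leq n).
\end{equation}
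If $|j-d|>k$, this follows from $w(j)\leq1$. Otherwise, let $j_0\in\{d-1,d\}$ have the same parity as $j$. Both $j$ and $j_0$ lie in $[k,n-k]$, and $|j-j_0|/2\leq|j-d|$. Lemma~\ref{lem:distance} now gives \eqref{eq:w}.

In \eqref{eq:overlap}, the distance $j$ between $x$ and $y$ is binomial, with mean $d$ and variance at most $n/m=2k$. Given $j$, the pair is uniform among the pairs at that distance. Therefore
\[
 e^{-4m^2\cI}\leq\E\,w(j)\leq(1+3\cI)\sqrt{\frac2k}\leq e^{3\cI}\sqrt{\frac{4m}n}.
\]
It follows that $(8m^2+6)\,\cI\geq\log(n/(4m))$. Since $8m^2+6\leq9m^2$, the uniform input distribution proves the lower bound.
\end{proof}

Fixing $m$ and letting $n$ grow settles the question.

\begin{corollary}\label{cor:unbounded}
For every $\varepsilon>0$, the capacity $\Cmin(\overline G)$ is unbounded on the graphs with $\vartheta^+(\overline G)\leq2+\varepsilon$. In particular, it is not bounded by any function of $\vartheta(\overline G)$.
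\end{corollary}

One cannot take $\varepsilon=0$. If $\vartheta(\overline G)\leq2$, then \eqref{eq:theta} gives unit vectors that are antipodal on every edge. Hence $G$ is bipartite and $\Cmin(\overline G)\leq\log2$.

\subsection{The threshold among R\'enyi orders}

For $\alpha\geq0$ with $\alpha\neq1$, let
\[
 D_\alpha(\rho\|\sigma)=\frac1{\alpha-1}\log\tr\rho^\alpha\sigma^{1-\alpha},
\]
with the usual conventions on supports, and let $D_1=D$. This quantity is nondecreasing in $\alpha$; see \cite{Tomamichel}. Following \cite{MD}, consider the R\'enyi theta numbers
\[
 \log\vartheta_\alpha(\overline G)=\inf_{\rho,\sigma}\,\max_{x\in V}D_\alpha(\rho_x\|\sigma),
\]
where $\rho$ is a representation of $G$ and $\sigma$ is a state.

\begin{corollary}\label{cor:renyi}
Let $\alpha\geq0$. The parameter $\vartheta_\alpha$ is bounded above by a function of $\vartheta$ if and only if $\alpha<1$.
\end{corollary}

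\begin{proof}
Lov\'asz's original definition \cite{Lovasz} gives unit vectors $u_x$, orthogonal on the edges of $G$, and a unit vector $c$ with $\ip{c}{u_x}^2\geq1/\vartheta(\overline G)$ for all $x$. For $\alpha<1$, the choice $\rho_x=u_xu_x^T$ and $\sigma=cc^T$ shows that
\[
 \vartheta_\alpha(\overline G)\leq\vartheta(\overline G)^{1/(1-\alpha)}.
\]
For $\alpha\geq1$, monotonicity in $\alpha$ and \eqref{eq:radius} give $\log\vartheta_\alpha(\overline G)\geq\Cmin(\overline G)$. Apply Corollary~\ref{cor:unbounded}.
\end{proof}

\section{The entanglement-assisted chromatic number}\label{sec:coloring}

We now turn to zero-error source coding with an arbitrary shared entangled state. Theorem~\ref{thm:holevo} already implies that the number of messages needed is not bounded in terms of Szegedy's number. A protocol also supplies one matrix of small trace that dominates all the states of a representation. We use this to raise the lower bound from a power of $\log N$ to $\exp(\Omega(\sqrt{\log N}))$, where $N$ is the number of vertices.

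\subsection{Entangled colorings and related results}

Bri\"et, Buhrman, Laurent, Piovesan, and Scarpa \cite{BBLPS} define the \emph{entanglement-assisted chromatic number} $\chi^*(G)$ as the least $t$ for which there are a state $\sigma$ and positive semidefinite matrices $\rho_x^1,\ldots,\rho_x^t$ with
\[
 \sum_{i=1}^t\rho_x^i=\sigma\quad(x\in V),\qquad
 \rho_x^i\rho_y^i=0\quad(xy\in E,\ 1\leq i\leq t).
\]
It is the least number of messages in an entanglement-assisted zero-error code for a source with characteristic graph $G$. With $\chi_q$ denoting the quantum chromatic number \cite{CMNSW}, one has
\[
 \vartheta^+(\overline G)\leq\chi^*(G)\leq\chi_q(G)\leq\chi(G);
\]
see \cite{BBLPS,CMRSSW}. Cubitt, Man\v cinska, Roberson, Severini, Stahlke, and Winter \cite{CMRSSW} showed that the semidefinite relaxation $\chi_{\mathrm{vect}}(G)$ of the quantum chromatic number equals $\lceil\vartheta^+(\overline G)\rceil$. They also found a graph with $\chi_{\mathrm{vect}}(G)<\chi_q(G)$. Their proof bounds $\chi_q$ by the projective rank, and does not treat the general states $\sigma$ allowed in $\chi^*$. For Hamming graphs, the lower bounds on $\chi_q$ in \cite{CFT,NKZ} use Hoffman's eigenvalue bound, which is at most $\vartheta(\overline G)$.

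Our lower bound applies to a smaller parameter, the no-signalling simulation cost of Duan and Winter \cite{DW}:
\[
 \Sigma(\overline G)=\inf\{\tr M:\ \rho\text{ is a representation of }G,\ \rho_x\preceq M\text{ for all }x\}.
\]
If $\rho_x\preceq M$, operator monotonicity of the logarithm gives
\begin{equation}\label{eq:dominated}
 D(\rho_x\,\|\,M/\tr M)\leq\log\tr M.
\end{equation}
An entangled coloring with $t$ colors gives the representation $\rho_x=\bigoplus_i\rho_x^i$, dominated by $M=I_t\otimes\sigma$. Together with \eqref{eq:radius}, these observations show that
\begin{equation}\label{eq:chain}
 \exp\Cmin(\overline G)\leq\Sigma(\overline G)\leq\chi^*(G).
\end{equation}
In particular, Theorem~\ref{thm:holevo} gives $\chi^*(F_{n,m})\geq(n/(4m))^{1/(9m^2)}$.

\subsection{A larger gap from a large alphabet}

The following lemma takes the place of Lemma~\ref{lem:distance}. Its proof is the Cauchy--Schwarz argument used by Barnum and Knill \cite{BK} to analyze the square-root measurement. The projections in the statement need not be orthogonal to one another.

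\begin{lemma}\label{lem:crown}
Let $\beta_1,\ldots,\beta_q$ be states with $\beta_t\preceq M$ for all $t$. Let $R_1,\ldots,R_q$ be orthogonal projections with $R_t\beta_{t'}=0$ whenever $t\neq t'$. Then
\[
 \sum_{t=1}^q\tr R_t\beta_t\leq\tr M.
\]
\end{lemma}

\begin{proof}
Call the left side $z$, and let $B=\sum_t\beta_t$. Negative powers of $B$ are taken on its range. Then
\[
 \sum_t\tr B^{1/2}R_tB^{1/2}R_t\leq\sum_t\tr BR_t=z
\]
and
\[
 \sum_t\tr\beta_tB^{-1/2}\beta_tB^{-1/2}\leq\sum_t\tr MB^{-1/2}\beta_tB^{-1/2}\leq\tr M.
\]
The left sides are the squared Hilbert--Schmidt norms of the families $(B^{1/4}R_tB^{1/4})_t$ and $(B^{-1/4}\beta_tB^{-1/4})_t$. The inner product of these families is $z$. Hence $z^2\leq z\tr M$.
\end{proof}

Let $m\geq4$ be an integer, let $n$ be a positive multiple of $m$, and put $q=2^n$ and $\ell=n-2n/m$. Define $G_{n,m}$ on the vertex set $\Z_q^n\times Q_n$ by joining $(a,x)$ and $(b,y)$ when
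\[
 \sum_{i:\,a_i=b_i}x_iy_i=-\ell.
\]
This graph has $N=2^{n^2+n}$ vertices.

\begin{theorem}\label{thm:coloring}
For $m$ and $n$ as above,
\begin{equation}\label{eq:sigma}
 \log\Sigma(\overline{G_{n,m}})\geq\frac1{4m^2+1}\Bigl(\frac n{3m}-\log2\Bigr).
\end{equation}
Consequently, for every $\varepsilon>0$ there are $c>0$ and infinitely many $N$ for which some $N$-vertex graph $G$ satisfies
\[
 \vartheta^+(\overline G)\leq2+\varepsilon,\qquad
 \chi^*(G)\geq\Sigma(\overline G)\geq\exp\bigl(c\sqrt{\log N}\bigr).
\]
\end{theorem}

\begin{proof}
Let $(\rho_{a,x})$ be a representation dominated by $M$, and put $K=\tr M\geq1$. For each fixed $a$, the family $x\mapsto\rho_{a,x}$ has Holevo information at most $\log K$, by \eqref{eq:radius} and \eqref{eq:dominated}. Let $(x,y)$ be distributed as in \eqref{eq:overlap}, and let $a$ be uniform and independent of $(x,y)$. Theorem~\ref{thm:reverse} gives
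\begin{equation}\label{eq:lower}
 \E\tr P_{a,x}\rho_{a,y}\geq K^{-4m^2}.
\end{equation}

The number of coordinates where $x$ and $y$ agree is binomial with mean $n/m$. By the Chernoff bound, it exceeds $2n/m$ with probability at most $e^{-n/(3m)}$. Fix a pair $(x,y)$ for which it does not, and choose a set $J$ of exactly $\ell$ coordinates on which $y_i=-x_i$.

For $a\in\Z_q^n$ and $t\in\Z_q$, obtain $a^t$ by adding $t$ to every entry of $a$ outside $J$. If $t\neq t'$, then $a^t$ and $a^{t'}$ agree exactly on $J$, so $(a^t,x)$ is adjacent to $(a^{t'},y)$. Lemma~\ref{lem:crown}, with $R_t=P_{a^t,x}$ and $\beta_t=\rho_{a^t,y}$, yields
\[
 \sum_{t\in\Z_q}\tr P_{a^t,x}\,\rho_{a^t,y}\leq K.
\]
Each $a^t$ is uniform when $a$ is uniform, so $\E_a\tr P_{a,x}\rho_{a,y}\leq K/q$. For the remaining pairs $(x,y)$ we bound the trace by one. Comparing with \eqref{eq:lower},
\[
 K^{-4m^2}\leq K2^{-n}+e^{-n/(3m)}\leq2Ke^{-n/(3m)}.
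\]
This proves \eqref{eq:sigma}.

Let $(e_{i,s})$ be an orthonormal family indexed by $\{1,\ldots,n\}\times\Z_q$. The unit vectors
\[
 v_{a,x}=\frac1{\sqrt n}\sum_{i=1}^nx_i\,e_{i,a_i}
\]
have inner product $-(1-2/m)$ on every edge. Fix $m$ large enough for Lemma~\ref{lem:szegedy} to apply, and let $n$ grow. Since $n\geq\sqrt{\log_2N}-1$, the second assertion follows from \eqref{eq:sigma} and \eqref{eq:chain}.
\end{proof}

Taking $\varepsilon=1$ gives the following consequence for the relaxation in \cite{CMRSSW}.

\begin{corollary}
For infinitely many $N$, there is an $N$-vertex graph $G$ with $\chi_{\mathrm{vect}}(G)\leq3$ and
\[
 \chi_q(G)\geq\chi^*(G)\geq\exp\bigl(\Omega(\sqrt{\log N})\bigr).
\]
\end{corollary}

We have not optimized the dependence on $m$ in Theorems~\ref{thm:holevo} and~\ref{thm:coloring}. We also do not determine the largest possible gap in terms of $N$; in particular, our argument does not decide whether $\chi^*(G)$ can be a fixed power of $N$ while $\vartheta(\overline G)$ stays bounded.

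\end{document}
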